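# Microstate geometries for every BMPV black hole in five-dimensional minimal supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric, asymptotically flat microstate geometries of five-dimensional minimal supergravity with bi-axisymmetry, reflection symmetry and at most five centers have dimensionless angular momentum $j^2>0.841\ldots$. We prove that seven centers suffice to realize every $j\ge0$, including $j=0$. We also prove that every BMPV black hole is a limit of such geometries carrying exactly its mass and angular momenta, and that nine centers suffice for this when $j^2\le0.94$. All these solutions are free of orbifold points and stably causal. Causality is established analytically by a minimum principle, which shows that closed timelike curves cannot appear when a collinear solution of the bubble equations is deformed continuously.

## I. INTRODUCTION

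Five-dimensional supergravity has smooth stationary solitons whose mass and charge are carried by fluxes through two-cycles [1–3]. A basic test of their relevance to black holes is whether they can match the charges of the Breckenridge-Myers-Peet-Vafa (BMPV) solution [4]. That black hole has $J_\phi=0$, and its remaining angular momentum, in dimensionless form, lies in the range $0\le j<1$.

Low values of $j$ have been hard to reach. In the three-charge theory, the scaling solution of Bena, Wang and Warner [5] has $1-j^2\simeq0.28$. Bena, Heidmann and Ramírez [6] reached $1-j^2\simeq0.6$ with four Gibbons-Hawking centers. Arbitrarily small $j$ occurs for superstrata [7] and for solutions containing a supertube [6], which are smooth in six dimensions. The closest earlier result is due to Ávila, Ramírez and Ruipérez [8], who found five-dimensional examples with arbitrarily small angular momentum. Their framework contains extra vector multiplets and admits orbifold points. There, as in later studies [9,10], global causality is tested numerically or through a conjectured criterion.

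In minimal supergravity, Breunhölder and Lucietti [11] classified the smooth bi-axisymmetric solitons, subject to global inequalities that must be checked separately. Tomizawa [12] imposed reflection symmetry and analyzed the conditions at the centers. He obtained $j^2=9/8$ for three centers and $j^2>0.841\ldots$ for five, and left open the case of $n\ge7$ centers.

In this paper we determine the range of $j$ for every $n$ in this class. Here "regular" means smooth, free of horizons and orbifold points, and stably causal.

**Theorem 1.** *For every odd $n\ge7$, every mass $M_{\rm ADM}>0$ and every real $J_\psi$, there is a regular, asymptotically flat, bi-axisymmetric and reflection-symmetric soliton with $n$ centers, these charges, and $J_\phi=0$. The statement is false for $n\le5$.*

**Theorem 2.** *Every BMPV black hole is the limit, smoothly on compact subsets of its exterior, of a sequence of regular reflection-symmetric solitons with exactly its mass, charge and angular momenta. The number of centers is constant along the sequence and satisfies $n<9+1.04\,(1-j^2)^{-1/2}$. If $j^2\le0.94$, one can take $n=9$.*

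Theorem 2 also extends to three unequal charges, the setting of Refs. [5,6].

Section II sets up the solutions and their boundary conditions. Section III gives the charges and proves the minimum principle. Section IV constructs the reflection-symmetric solutions and proves the two theorems. Section V discusses what remains open.

## II. MICROSTATE GEOMETRY

### A. Solutions

The supersymmetric solutions on a Gibbons-Hawking base are [13]

$$
\begin{aligned}
ds^2&=-f^2(dt+\omega)^2+f^{-1}\left[H^{-1}(d\psi+\chi)^2+H\,d\mathbf r^2\right],\\
A&=\tfrac{\sqrt3}{2}\left[f(dt+\omega)-KH^{-1}(d\psi+\chi)-\xi\right],\\
f^{-1}&=K^2/H+L,\qquad \omega=\omega_\psi(d\psi+\chi)+\hat\omega,\\
\omega_\psi&=K^3/H^2+3KL/(2H)+M .
\end{aligned}\tag{1}
$$

The functions $H,K,L,M$ are harmonic on $\mathbb E^3$, and $*d\chi=dH$, $*d\xi=-dK$. We collect them in the cubic

$$P(u;\mathbf r)=Hu^3-3Ku^2-3Lu-2M .$$

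A prime on a cubic means $\partial_u$. Cubics have the standard $SL(2,\mathbb R)$ invariants

$$
\begin{aligned}
\langle P,\tilde P\rangle&=H\tilde M-M\tilde H+\tfrac32(K\tilde L-L\tilde K),\\
I(P)&=HL^3+\tfrac34K^2L^2-2K^3M-3HKLM-H^2M^2 .
\end{aligned}\tag{2}
$$

The discriminant of $P$ is $108I$. We consider axisymmetric solutions in cylindrical coordinates $(\rho,\phi,z)$, for which

$$\hat\omega=\rho w\,d\phi,\qquad *d\hat\omega=\langle P,dP\rangle .\tag{3}$$

### B. Boundary conditions

Take distinct centers $\mathbf r_i=(0,0,z_i)$, a constant cubic $P_\infty$, and

$$P=P_\infty+\sum_{i=1}^n\frac{\Gamma_i}{r_i},\qquad r_i=|\mathbf r-\mathbf r_i|,\qquad R_i:=P-\frac{\Gamma_i}{r_i},\qquad \Gamma:=\sum_i\Gamma_i .$$

A center is *smooth* if $\Gamma_i=h_i(u-u_i)^3$ with $h_i=\pm1$. The parameters of Ref. [12] are then $k_i=h_iu_i$. In intermediate steps we also allow *black hole centers*, defined by $I(\Gamma_i)>0$.

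We call $P$ a *configuration* if every center is of one of these two types and the bubble equations [1,2,14] hold:

$$\langle\Gamma_i,R_i(\mathbf r_i)\rangle=0 .\tag{4}$$

Since $\langle h(u-e)^3,R\rangle=-hR(e)/2$, the equation at a smooth center is $R_i(u_i;\mathbf r_i)=0$. Given (4), the solution of (3) without Dirac-Misner strings is a sum of the known two-center terms [14],

$$w=\sum_{i<k}\frac{2\rho\,\langle\Gamma_i,\Gamma_k\rangle}{r_ir_k(r_i+r_k+z_k-z_i)},\qquad z_1<\dots<z_n .\tag{5}$$

We use two kinds of asymptotics.

- A configuration is *flat* if $\Gamma$ is monic and $P_\infty=-3(u-\bar u)$, where $\bar u$ is the mean of the roots of $\Gamma$. It is a *soliton* if, in addition, all its centers are smooth.
- A configuration is a *throat* if $P_\infty=0$ and $I(\Gamma)>0$.

For either choice of $P_\infty$, and whether or not (4) holds,

$$\sum_i\langle\Gamma_i,R_i(\mathbf r_i)\rangle=\langle\Gamma,P_\infty\rangle=0 .\tag{6}$$

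Thus one bubble equation follows from the others.

The norm of $dt$ is

$$g^{tt}=-D/N,\qquad D:=I(P)-w^2,\qquad N:=K^2+HL .$$

We call a point other than a center *good* if $D>0$ there. A smooth center is good if

$$h_iR_i'(u_i;\mathbf r_i)<0 ,\tag{7}$$

which is the inequality imposed in Ref. [12]. Black hole centers count as good, and all remaining points are *bad*. A configuration is *regular* if it has no bad point.

Note that $D>0$ implies $N>0$. For $H\neq0$ this follows from $H^2I=N^3-(H^2\omega_\psi)^2$. For $H=0$, the inequality $I>0$ forces $K\ne0$.

Reference [11] (Lemma 1 and Secs. 4 and 5.1) shows that a soliton obeying (7), with $N>0$ and $g^{tt}<0$ away from the centers, is a smooth, asymptotically flat, stably causal spacetime without horizon. A regular soliton is therefore regular in the sense of the Introduction.

### C. Gauge freedom and scalings

For constants with $\lambda>0$ and $\mu\kappa^3=\pm\lambda$, the map

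$$P(u;\mathbf r)\mapsto\mu P(\kappa u+\tau;\lambda\mathbf r)\tag{8}$$

takes configurations to configurations. It multiplies $D$ by $\mu^4\kappa^6$ and preserves (7), so it preserves good points. The shift $\tau$ is a gauge transformation. The choice $\mu=1/\kappa$, $\lambda=\kappa^2$ takes solitons to solitons.

## III. PHYSICAL PROPERTIES

### A. Conserved quantities

Write

$$\Gamma=(u-\bar u)^3-3\mathcal Q(u-\bar u)-2\mathcal J .$$

In the normalization of Ref. [12], a soliton has

$$M_{\rm ADM}=3\pi\mathcal Q,\qquad J_\psi=\pi\mathcal J,\qquad J_\phi\propto\sum_ih_i(u_i-\bar u)z_i,\qquad j^2=\frac{\mathcal J^2}{\mathcal Q^3}.$$

The electric charge is fixed by the mass. By (8), we can rescale the mass and reverse the sign of $\mathcal J$ at fixed $j$.

If $j<1$, then $\Gamma$ has real roots $e_1<e_2<e_3$. Evaluating its discriminant gives

$$1-j^2=\frac{27\ell^2(\ell+1)^2}{4(\ell^2+\ell+1)^3},\qquad \ell(\Gamma):=\frac{e_2-e_1}{e_3-e_2}.\tag{9}$$

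As $\ell$ runs over $[1,\infty)$, $j$ runs over $[0,1)$. Moreover, $\ell<1$ exactly when $\mathcal J>0$.

### B. Causality

By Stokes' theorem, $2\pi\rho w$ is the flux of $\langle P,\nabla P\rangle$ through any surface that spans the $\phi$-circle and avoids the centers. Near a center, (4) gives $\langle P,\nabla P\rangle=O(1/r_i)$. Using flat discs, we see that $w$ is bounded there. Therefore

$$
\begin{aligned}
r_iD&=-\tfrac1{27}h_iR_i'(u_i;\mathbf r_i)^3+O(r_i)&&\text{at a smooth center},\\
r_i^4D&=I(\Gamma_i)+O(r_i)&&\text{at a black hole center}.
\end{aligned}\tag{10}
$$

The first line follows from (2) in the gauge $u_i=0$, where $K,L,M$ have no pole and $M=O(r_i)$.

At large $r$, the field $\langle P,\nabla P\rangle$ is $O(r^{-3})$ in the flat case and $O(r^{-4})$ for a throat. Spherical caps then give $w=O(r^{-2})$ and $w=O(r^{-3})$, respectively, so that

$$rD=1+O(1/r)\quad\text{(flat)},\qquad r^4D=I(\Gamma)+O(1/r)\quad\text{(throat)}.\tag{11}$$

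The estimates (11) are uniform for bounded residues and positions, even when centers approach each other.

Let $U$ be $\mathbb E^3$ or $\mathbb E^3\setminus\{0\}$. For configurations, we write $P_k\to P$ on $U$ if two conditions hold. First, the convergence is locally uniform away from the centers of $P$. Second, near each center of $P$ in $U$, $P_k$ has a single center of the same type, whose position, residue and regular part converge.

**Lemma 1.** *Suppose $P_k\to P$ on $U$ and $p_k\to p\in U$. If $p$ is good for $P$, then $p_k$ is good for $P_k$ for all large $k$.*

*Proof.* Derivatives of harmonic functions converge along with the functions. The flux formula, with surfaces in $U$ and flat discs near the axis, gives $D_k\to D$ locally uniformly away from the centers. If $p$ is a center, then (10) holds uniformly in $k$, and (7) is an open condition. ∎

Our main tool is the following inequality.

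**Proposition 1.** *Wherever $D>0$, one has $\Delta\log D\le0$, where $\Delta$ is the Laplacian of $\mathbb E^3$.*

*Proof.* Put $\Sigma=\sqrt I$ and $F_\pm=\Sigma\pm w>0$, so that $D=F_+F_-$. Fix a point off the axis. There $P$ has three distinct real roots on the projective line. After a constant $SL(2,\mathbb R)$ transformation and a constant rescaling, we may therefore assume $H=L=1$ and $K=M=0$ at this point. Define there

$$
\mathbf a=\tfrac12\nabla(H+3L),\quad \mathbf b=\nabla(M-\tfrac32K),\quad
\mathbf c=\tfrac{\sqrt3}2\nabla(H-L),\quad \mathbf d=\tfrac{\sqrt3}2\nabla(K+2M).
$$

To second order in the deviations of the harmonic functions,

$$I=1+\delta H+3\delta L+3\delta H\,\delta L+3\delta L^2+\tfrac34\delta K^2-3\delta K\,\delta M-\delta M^2 .$$

Taking the square root and using harmonicity, we find

$$\nabla\Sigma=\mathbf a,\qquad 2\Delta\Sigma=|\mathbf a|^2+|\mathbf b|^2-|\mathbf c|^2-|\mathbf d|^2 .$$

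Write $\mathbf a\wedge\mathbf b=a_\rho b_z-a_zb_\rho$. Equation (3) and its curl give

$$b_z=\partial_\rho w+\frac w\rho,\qquad b_\rho=-\partial_zw,$$

$$\Delta w-\frac w{\rho^2}=2\langle\partial_\rho P,\partial_zP\rangle=\mathbf a\wedge\mathbf b+\mathbf c\wedge\mathbf d .$$

Since $2|\mathbf c\wedge\mathbf d|\le|\mathbf c|^2+|\mathbf d|^2$ and $F_++F_-=2$ at our point,

$$
\begin{aligned}
\Delta F_\pm\mp\frac w{\rho^2}
&\le\frac{(a_\rho\pm b_z)^2+(a_z\mp b_\rho)^2}{2}\\
&=\frac{(\partial_\rho F_\pm\pm w/\rho)^2+(\partial_zF_\pm)^2}{F_++F_-}
\le\frac{|\nabla F_\pm|^2}{F_\pm}+\frac{w^2}{\rho^2F_\mp}.
\end{aligned}
$$

The last step is the Cauchy-Schwarz inequality. Dividing by $F_\pm$ and adding the two cases gives

$$\Delta\log D\le\frac w{\rho^2}\left(\frac1{F_+}-\frac1{F_-}\right)+\frac{2w^2}{\rho^2D}=0 .$$

The inequality extends to the axis because $D$ is smooth there. ∎

**Proposition 2.**

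*(a) Suppose regular configurations $P_k$ converge on $\mathbb E^3$ to a flat configuration or a throat $P$. Then $P$ is regular.*

*(b) Consider a continuous path of flat configurations, or of throats, along which the centers stay distinct and keep their types. If one member is regular, then all are.*

*Proof.* (a) Take any sufficiently large sphere. By (11), $D_k\ge C>0$ on it for large $k$, with $C$ independent of $k$. By (10), $D_k\to+\infty$ at each center. The minimum principle for the superharmonic function $\log D_k$ then gives $D_k\ge C$ inside the sphere. Hence $D\ge C$ there.

It remains to check (7) at a smooth center. By (10), $h_iR_i'\le0$. If equality held, both $L$ and $M$ would be $O(r_i)$ in the gauge $u_i=0$. Then $D\le I=-H^2M^2+O(r_i)$, which contradicts $D\ge C$.

(b) The regular members form a closed set by (a). They form an open set by Lemma 1 and (11). ∎

## IV. MICROSTATE GEOMETRIES WITH REFLECTION SYMMETRY

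From now on $P$ is even in $z$, so $J_\phi=0$. A mirror pair of centers at $z=\pm a$ enters through

$$S_a:=\frac1{|\mathbf r-a\hat{\mathbf z}|}+\frac1{|\mathbf r+a\hat{\mathbf z}|}.$$

We also write $\gamma(s):=2/(1-s^2)$. By (6), it suffices to solve the bubble equations at the centers with $z>0$. A symmetric soliton is *nondegenerate* if the Jacobian of these equations with respect to the positions of the pairs is invertible.

### A. Three-center solution

Up to gauge, the symmetric three-center solitons of positive mass are [3,12]

$$P=(u-\alpha)^3S_{\alpha^2/3}-\frac{(u-2\alpha)^3}{r}-3u,\qquad \Gamma=u^3-6\alpha^2u+6\alpha^3 ,\tag{12}$$

with $\alpha\neq0$. They are nondegenerate and have $j^2=9/8$. The centers are good, since $-h_iR_i'/3=4,5,4$.

To check the other points, set $\alpha=1$, $X=3r$ and $\sigma=S_{1/3}/3$. Equation (2) gives

$$\tfrac13X^2I=-\tfrac{27}4(X-1)^2\sigma^2+(X^2+36X+27)\sigma-X-27 .$$

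The triangle inequality gives $|X-1|\sigma\le2$ and $\sigma\ge2/(X+1)$. Hence

$$
\tfrac13X^2I\ge\frac{2(X^2+36X+27)-27|X-1|}{X+1}-X-27\ge
\begin{cases}36X,&X\le1,\\ X+16,&X\ge1.\end{cases}
$$

The sum (5) has two nonzero terms, of opposite sign. Each has modulus at most $[2\max(r,\frac16)\max(r,\frac13)]^{-1}$. Thus $\frac13X^2w^2$ is at most $27X^2$ for $X\le1$, and at most $27/4$ for $X\ge1$. It follows that $D>0$, so (12) is regular.

### B. Adding two centers

A small copy of (12) can be inserted at the middle center of a soliton.

**Lemma 2.** *Take a regular, nondegenerate, symmetric soliton, in the gauge where its middle term is $hu^3/r$. Replace this term by*

$$h\left[(u-\alpha)^3S_{\alpha^2\zeta}-(u-2\alpha)^3/r\right].$$

*For small $\alpha\neq0$, one can adjust $\zeta>0$ and the old positions, analytically in $\alpha$, so that the result is again a regular, nondegenerate, symmetric soliton. Its charges tend to the old ones as $\alpha\to0$. The construction is uniform and continuous along a compact path of such solitons.*

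*Proof.* Let $R(u;z)$ be the sum of the remaining terms of $P$ on the axis. The bubble equations at the origin and at the new pair are

$$E_0=2h\alpha/\zeta+R(2\alpha;0)=0,\qquad E_1=h\alpha/\zeta+R(\alpha;\alpha^2\zeta)=0 .$$

When the equations at the old pairs hold, (6) gives $E_0=2E_1$. We may therefore replace both equations by $(E_0-E_1)/\alpha=0$.

This expression is analytic at $\alpha=0$, where it equals $h/\zeta+R'(0;0)$. By (7), it has a simple zero at some $\zeta>0$. At $\alpha=0$ the other equations reduce to the old ones, which do not contain $\zeta$. The Jacobian is block triangular and invertible, so the implicit function theorem gives a nondegenerate soliton. The equation $E_0=0$ then shows that $R(0;0)=o(\alpha)$.

Suppose there were bad points $p$ along a sequence $\alpha\to0$. By (11) and Lemma 1, they must tend to the origin. Put $\lambda=\max(|p|,\alpha^2)$ and pass to a subsequence on which $\alpha/\sqrt\lambda\to\beta$ and $p/\lambda$ converges. Then

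$$\lambda^{-1/2}P(\lambda^{1/2}u;\lambda\mathbf r)\to h\left[(u-\beta)^3S_{\beta^2\zeta}-\frac{(u-2\beta)^3}r-\frac u\zeta\right].$$

If $\beta\ne0$, the convergence holds on $\mathbb E^3$, and the limit is (12) up to (8). If $\beta=0$, it holds away from the origin, $|p/\lambda|=1$ eventually, and the limit is Minkowski space up to (8). Both limits are regular, which contradicts Lemma 1.

Along a compact path, the local solutions agree by uniqueness. The same contradiction follows after taking a subsequence on which the path parameter converges. ∎

### C. Five-center solution

A symmetric five-center soliton has a middle center with $h=1$ and one pair of each sign. If the two pairs have equal $u_i$, the mass vanishes. Otherwise (8) brings the soliton to the form

$$P=\frac{(u-c)^3}r+u^3S_{z_+}-(u-1)^3S_{z_-}-3(u-c+2),$$

with

$$\mathcal Q=6-4c,\qquad \mathcal J=-3(c^2-5c+5).\tag{13}$$

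Positive mass means $c<3/2$. With $G=|z_+-z_-|^{-1}+(z_++z_-)^{-1}$, the bubble equations are

$$\frac{c^3}{z_+}=G+3(c-2),\qquad \frac{c^3}{z_+}-\frac{(c-1)^3}{z_-}=3 .\tag{14}$$

For $s:=z_-/z_+<1$ they become

$$
\begin{gathered}
\Phi(s):=\gamma(s)+\frac{(2-c)(c-1)^3}{s}-c^3(3-c)=0,\\
3z_+=\frac{\gamma(s)-c^3}{2-c}=c^3-\frac{(c-1)^3}s .
\end{gathered}\tag{15}
$$

For $c<1$, $\Phi$ has positive derivative and runs from $-\infty$ to $+\infty$ on $(0,1)$. Also $z_+>0$. These solitons therefore form one connected branch.

Now let $1<c<3/2$ and put $\nu=(c-1)/c$. Condition (7) at the origin reads

$$1-2c^2/z_++2(c-1)^2/z_->0 .$$

The second equation of (14) gives $1<c^2/(2z_+)$. For either ordering of the pairs, regularity therefore requires

$$s<\bar s:=\tfrac43\nu^2<\tfrac4{27}.$$

On $(0,\bar s]$ we have $d\gamma/ds<1$ and

$$\frac{(2-c)(c-1)^3}{s^2}\ge\frac{9(2-c)c^4}{16(c-1)}>\frac98 ,$$

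so $\Phi$ decreases strictly from $+\infty$. Moreover $\Phi(\bar s)<0$, because

$$\gamma(\bar s)<2+(c-1),\qquad \frac{(2-c)(c-1)^3}{\bar s}<c-1,\qquad c^3(3-c)>2+5(c-1).$$

Thus there is exactly one root $s(c)<\bar s$, and it depends continuously on $c$. It gives $z_+>0$ precisely when $s(c)>\nu^3$, that is, when $\Phi(\nu^3)=\gamma(\nu^3)-c^3>0$. The function $c^3(1-\nu^6)$ is increasing on $(1,3/2)$, so this condition is

$$c<c_*,\qquad c_*^3-\frac{(c_*-1)^6}{c_*^3}=2,\qquad c_*=1.2599\ldots .$$

The two branches $c<1$ and $1<c<c_*$ are those of Ref. [12], where $k_2/k_1=(1-c)/c$. Applying Lemma 2 to (12) gives regular solitons with $s<1$ and $c$ on either side of $1$. By Proposition 2(b), both branches are regular throughout.

From (13),

$$\frac{d\log j}{dc}=\frac{c(1-c)}{(c^2-5c+5)(3-2c)} .$$

Hence $j^2\ge25/24$ for $c\le1$, and $j$ decreases on $(1,c_*)$. Every regular symmetric soliton with positive mass and $n\le5$ therefore obeys Tomizawa's bound,

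$$j^2>j^2(c_*)=0.841\ldots .\tag{16}$$

As $c\to c_*$, we have $z_+\to0$, and $z_+P(u;z_+\mathbf r)$ converges to

$$\frac{(u-c)^3}r+u^3S_1-(u-1)^3S_s,\qquad c^3=\gamma(s),\quad (c-1)^3=s\gamma(s).\tag{17}$$

This is a throat because $j(c_*)<1$, and it is regular by Proposition 2(a). The Jacobian determinant of its two equations with respect to $(c,s)$ is

$$-3c^2\left(\gamma+s\frac{d\gamma}{ds}\right)+3(c-1)^2\frac{d\gamma}{ds}<0 .\tag{18}$$

### D. Seven-center solution

A large thin ring carries angular momentum at little cost in mass, as is familiar from black Saturns [15]. We use two smooth rings to cancel the spin of (12). Consider

$$P=(u-\alpha)^3S_{\alpha^2\zeta}-\frac{(u-2\alpha)^3}r+(u-1)^3S_Z-(u-1-\epsilon)^3S_{Z-\epsilon^3d}-3(u+2\epsilon).$$

Its charges are

$$\mathcal Q=2\alpha^2+4\epsilon+6\epsilon^2,\qquad \mathcal J=-3\left(\alpha^3+\epsilon+2\alpha^2\epsilon+5\epsilon^2+5\epsilon^3\right).\tag{19}$$

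Let $W(u;z)$ be the sum of the first two terms and the last term of $P$ on the axis. The bubble equations at the outer pairs are $E_\pm=0$, where

$$E_+=W(1;Z)+\frac1d+\frac{\epsilon^3}{2Z-\epsilon^3d},\qquad E_--E_+=W(1+\epsilon;Z-\epsilon^3d)-W(1;Z).$$

Define $E_0$ and $E_1$ as in Lemma 2. The three functions $(E_0-E_1)/\alpha$, $(E_--E_+)/\epsilon$ and $E_+$ are analytic at $\alpha=\epsilon=0$, where they equal

$$\frac1\zeta-3,\qquad \frac3Z-3,\qquad \frac1Z-3+\frac1d .$$

They vanish at $(\zeta,Z,d)=(\frac13,1,\frac12)$ with invertible Jacobian. Hence the bubble equations have an analytic solution on a small square $|\alpha|,|\epsilon|<\eta$.

For $\alpha=0$ and $\epsilon>0$, this is a nondegenerate five-center soliton with $c=-1/\epsilon$ and $z_-<z_+$. It is regular by Sec. IV C. Lemma 2 and local uniqueness then give regularity for small $\alpha\ne0$ at this $\epsilon$. Proposition 2(b) extends regularity to the whole quadrant

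$$-\eta<\alpha<0<\epsilon<\eta .$$

By (19), $\mathcal J/\mathcal Q^{3/2}$ tends to $\sqrt{9/8}$ as $\epsilon\to0$ at fixed $\alpha<0$. It tends to $-\infty$ along $\alpha=-\epsilon\to0$. For any $j\ge0$, the quadrant thus contains a compact segment whose endpoint values lie strictly on opposite sides of $-j$. The intermediate value theorem gives a seven-center soliton with this $j$. For example, $j=0$ occurs on a curve $\epsilon\simeq|\alpha|^3$.

Applying Lemma 2 repeatedly to the whole segment, with small enough parameters, preserves the two strict inequalities. This gives the same $j$ for every odd $n\ge7$. The mass and the sign of $J_\psi$ are then set by (8). Together with (16), this proves Theorem 1. ∎

### E. Adding four centers to a throat

The rings of Sec. IV D lie far outside the horizon scale. To approach a black hole, we must change $j$ using centers inside its throat.

**Lemma 3.** *Let $B$ be a monic cubic with roots $e_1<e_2<e_3$. There are analytic functions $a(s),b(s)$ on $0<s<1$ such that*

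$$P=B/r+(u-a)^3S_1-(u-b)^3S_s\tag{20}$$

*is a regular throat whose bubble equations have invertible Jacobian in $(a,b)$. Its total residue $B_s=B+2(u-a)^3-2(u-b)^3$ satisfies*

$$\lim_{s\to1}\ell(B_s)=\ell(B),\qquad \lim_{s\to0}\ell(B_s)>\ell(B)+10 .$$

*Proof.* **Existence.** The bubble equations are

$$B(a)+\gamma(b-a)^3=0,\qquad B(b)+s\gamma(b-a)^3=0 .\tag{21}$$

Consider a solution with $0<s<1$ in the triangle $e_2<a<b<e_3$. Make an increasing affine change of $u$, keeping $B$ monic, so that $a=0$ and $b=1$. Put $x_i=-1/e_i$ and $y_i=1/(1-e_i)$. Then $x_i-y_i=x_iy_i>0$, and the Jacobian determinant of (21) is

$$s\gamma^2\Big[\sum_ix_i\sum_ky_k-3\sum_ix_iy_i\Big]=-s\gamma^2\sum_{i<k}(e_i-e_k)^2x_iy_ix_ky_k<0 .$$

At $s=0$ there is a solution with $b=e_3$, where $a\in(e_2,e_3)$ solves $(a-e_1)(a-e_2)=2(e_3-a)^2$. In the same normalization,

$$B=(u-1)(u+v)(u+2/v),\qquad v>\sqrt2 .\tag{22}$$

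With $q=v+2/v$, the determinant at $s=0$ is $-(q+3)(q+4)\ne0$. The solution therefore continues to small $s>0$. It enters the triangle because (21) gives $B(b)<0$.

It cannot approach the boundary of the triangle at any $s\in(0,1)$. At a limit point with $a<b$, (21) gives $B(a),B(b)<0$, so the point is interior. A limit point with $a=b$ would be a double root of $B$, because

$$\frac{B(b)-B(a)}{b-a}=(1-s)\gamma(b-a)^2 .$$

Hence the solution continues analytically to all $s<1$.

**Charges.** We have $B_s(e_2)>0$ and $B_s(a)=(2-\gamma)(b-a)^3<0$. So $B_s$ has three distinct real roots, and (20) is a throat. As $s\to1$, $\gamma$ diverges, which forces $b-a\to0$ and $B_s\to B$.

At $s=0$, Eq. (22) gives

$$\ell(B)=v-2+\frac2{v+2}<q-2,\qquad B_0=u\left[u^2+(q+5)u-(q+4)\right].$$

Thus $\ell(B_0)>1$ and $\ell(B_0)+1/\ell(B_0)=q+8+1/(q+4)$. It follows that $\ell(B_0)>q+8>\ell(B)+10$.

**Regularity.** First consider any configuration

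$$C/r+h(u-e)^3S_\sigma,\qquad I(C)>0,\quad C(e)=0,\quad hC'(e)<0 .\tag{23}$$

Here (5) gives $w=0$. In the gauge $e=0$, Eq. (2) gives

$$D=\frac{I(C)}{r^4}-\frac{hC'(0)^3}{27r^3}S_\sigma>0 ,$$

so (23) is regular.

Now let $s\to0$ in the normalization (22). Away from the origin, (20) converges to

$$\tilde B/r+u^3S_1,\qquad \tilde B=B-2(u-1)^3=-u(u-1)(u-q-4),$$

which has the form (23). By (11) and Lemma 1, any sequence of bad points $p$ must tend to the origin.

Put $\lambda=\max(|p|,s)$ and pass to a subsequence with $s/\lambda\to\sigma$. If $\sigma>0$, then $\lambda P(u;\lambda\mathbf r)$ tends to $B/r-(u-1)^3S_\sigma$, again of the form (23). If $\sigma=0$, it tends away from the origin to the regular throat $\tilde B/r$, and $|p/\lambda|=1$ eventually. Both cases contradict Lemma 1.

So (20) is regular for small $s$. By Proposition 2(b), it is regular for all $s\in(0,1)$. ∎

### F. Comparison with BMPV black hole

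The BMPV solution is

$$P=\frac{u^3-3\mathcal Qu-2\mathcal J}{r}-3u,\qquad r^4D=(r+\mathcal Q)^3-\mathcal J^2>0 .\tag{24}$$

Fix its value of $j$, choose $\ell\ge1$ by (9), and put $m=\lceil\ell/10\rceil$.

**A chain of throats.** As level $0$, take the image of (17) under $P(u)\mapsto-P(-u)$. It has $\mathcal J>0$, so its total residue $\Gamma^{(0)}$ has $\ell(\Gamma^{(0)})<1$.

For $k=1,\dots,m$, let level $k$ be the throat (20) with $B=\Gamma^{(k-1)}$ and parameters $(a_k,b_k,s_k)$. Call its total residue $\Gamma^{(k)}$. By Lemma 3, we can choose each $s_k$ so that the gap ratio increases by $[\ell-\ell(\Gamma^{(0)})]/m$, a number in $(0,10)$. Then $\ell(\Gamma^{(m)})=\ell$.

The function $\ell(\Gamma^{(m)})-\ell$ is analytic in $s_m$ and takes both signs. We may therefore choose the last parameter to be a zero $s_m^0$ at which it changes sign.

**Solving the bubble equations.** Nest the levels at the scales $\lambda_k=\delta^{m+1-k}$:

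$$P=-3(u-\bar u)+\frac{(u+c)^3}r+\sum_{k=0}^m\left[(u-a_k)^3S_{\lambda_k}-(u-b_k)^3S_{s_k\lambda_k}\right],\tag{25}$$

where $a_0=0$ and $b_0=-1$. There are $4m+5$ centers, all smooth. Multiply the bubble equation at each center with $z>0$ by its coordinate $z$. The resulting equations are analytic at $\delta=0$.

At $\delta=0$, the higher levels and the constant term drop out of the equations for level $k$. The lower levels enter only through their total residue. The equations thus reduce to those in (17) and (21).

By (18) and Lemma 3, the Jacobian with respect to $(c,s_0,a_1,b_1,\dots,a_m,b_m)$ is block triangular and invertible. Holding $s_1,\dots,s_{m-1}$ fixed, we obtain exact solitons for all $(s_m,\delta)$ near $(s_m^0,0)$ with $\delta>0$.

**Regularity.** Suppose there were bad points $p$ along a sequence $(s_m,\delta)\to(s_m^0,0)$. Away from the origin, (25) converges to (24) up to gauge. So $p\to0$, by (11) and Lemma 1.

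Put $\lambda=\max(|p|,\lambda_0)$. Pass to a subsequence on which $p/\lambda$ converges and every $\lambda_k/\lambda$ converges in $[0,\infty]$. At most one of the latter limits is finite and nonzero.

- If this happens for level $k$, then $\lambda P(u;\lambda\mathbf r)$ converges to a dilation of the level-$k$ throat.
- Otherwise it converges to $\Gamma^{(k)}/r$, where $k$ is the last index with $\lambda_k/\lambda\to0$.

When the limit is the level-$0$ throat, the convergence holds on $\mathbb E^3$. In all other cases it holds away from the origin, and $|p/\lambda|=1$ eventually. Every limit is regular, which contradicts Lemma 1. Hence (25) is regular for all $(s_m,\delta)$ in a neighborhood of $(s_m^0,0)$ with $\delta>0$.

**Matching the charges.** In this neighborhood, choose two values of $s_m$ at which $\ell(\Gamma)-\ell$ has opposite signs for $\delta=0$. The signs persist for small $\delta$. Some intermediate $s_m(\delta)$ therefore gives $\ell(\Gamma)=\ell$ exactly. A transformation (8), with $\kappa$, $1/\kappa$ and $\tau$ bounded, then makes $\Gamma$ equal to the residue in (24).

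As $\delta\to0$, all centers tend to the origin with bounded residues and fixed total residue. The harmonic functions and one-forms in (1) converge smoothly to those of (24) on compact subsets of $r>0$. Since $H>0$ and $N>0$ in the limit, the metric and Maxwell field converge too.

Finally, (9) gives $\ell<\frac{3\sqrt3}2(1-j^2)^{-1/2}$, so

$$n=4m+5<9+\frac{2\ell}5<9+\frac{1.04}{\sqrt{1-j^2}} .$$

For $\ell\le10$ we have $n=9$, and $\ell=10$ corresponds to $j^2=1-81675/111^3>0.94$. This proves Theorem 2. ∎

**Unequal charges.** The three-charge theory [1–3] has harmonic functions $H,K^A,L_A,M$ with $A=1,2,3$. Given a solution above, set

$$K^A=K,\qquad L_A=L+\eta_A,\qquad \sum_A\eta_A=0,\quad \eta_A>-1,$$

with constant $\eta_A$. This leaves $\omega$ and the bubble equations unchanged, and the warp factors become $Z_A=f^{-1}+\eta_A$. The regularity conditions are $HZ_A=N+\eta_AH>0$, with $h_iZ_A>0$ at the centers, and

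$$HZ_1Z_2Z_3-H^2\omega_\psi^2-w^2=D+(\eta_1\eta_2+\eta_2\eta_3+\eta_3\eta_1)N+\eta_1\eta_2\eta_3H>0 .$$

The regularity argument for (25) applies to these conditions. At infinity they hold because $\eta_A>-1$. At fixed $r>0$ the limit is the three-charge BMPV exterior, with $Z_A=1+\eta_A+\mathcal Q/r$. Under the rescaling near the origin, $\eta_A$ becomes $\lambda\eta_A\to0$. Since $H$ and $N$ are $O(1/r_i)$ at smooth centers, the new terms are negligible there as well.

A constant rescaling that normalizes $Z_A\to1$ at infinity preserves $j$ and gives the charges $\mathcal Q/(1+\eta_A)$. These are arbitrary positive numbers. Theorem 2 therefore holds for every three-charge BMPV black hole.

## V. SUMMARY AND DISCUSSIONS

The lower bound on the angular momentum of reflection-symmetric microstate geometries holds only for five or fewer centers. With seven or more, every $j\ge0$ occurs. Every BMPV black hole, including the static one, is moreover a limit of smooth solitons with identical charges and arbitrarily long throats. All Gibbons-Hawking charges in these constructions are $\pm1$.

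Both results rest on the superharmonicity of $\log D$, which reduces causality for a connected family of collinear solutions to causality of one member. It also proves that the five-center families of Ref. [12] are globally regular. The argument uses axisymmetry, and it does not settle the matrix criterion conjectured in Ref. [8].

We have not determined the least number of centers needed in Theorem 2, or whether that number must diverge as $j\to1$. Our analysis is classical. Flux quantization would restrict the continuous parameters used here, and the stability and holographic interpretation of the solutions remain open.
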